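\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb,bm,mathrsfs}
\usepackage[margin=2.4cm]{geometry}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sn}{\mathbb{S}^n}
\newcommand{\SR}{\mathscr{S}_R^n}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title{Motion by Mixed Volume Preserving Curvature Functions\\ Near and Far from Spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study closed hypersurfaces of $\R^{n+1}$ that move by a symmetric function of their principal curvatures while one mixed volume is held fixed. Hartley \cite{Hartley} proved that hypersurfaces close to a sphere in $C^{2+\alpha}$ converge to a sphere in that topology. With the same assumption on the speed, we show that closeness in $C^{1,1}$ suffices, that the solution is immediately smooth, and that it converges in every $C^l$ norm at the optimal exponential rate. We then remove the closeness assumption for a large class of speeds, which need not be homogeneous: every strictly convex hypersurface converges to a sphere, whichever mixed volume is preserved. The class contains all positive powers of all non-constant symmetric polynomials with non-negative coefficients. The proof uses neither curvature pinching nor a monotone isoperimetric ratio.
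\end{abstract}

\section{Introduction}
Let $\Omega_0=\bm X_0(M^n)\subset\R^{n+1}$ be a closed hypersurface and fix an integer $k$ with $-1\le k\le n-1$. We consider hypersurfaces $\Omega_t=\bm X(M^n,t)$ that evolve by
\begin{equation}\label{Flow}
\frac{\partial\bm X}{\partial t}=\left(h_k-F(\bm\kappa)\right)\bm\nu,\qquad \bm X(\cdot,0)=\bm X_0,\qquad h_k=\frac{\int_{M^n}F(\bm\kappa)E_{k+1}(\bm\kappa)\,d\mu_t}{\int_{M^n}E_{k+1}(\bm\kappa)\,d\mu_t}.
\end{equation}
Here $\bm\nu$ is the outer unit normal, $d\mu_t$ is the area measure, $\bm\kappa=(\kappa_1,\ldots,\kappa_n)$ lists the principal curvatures and $E_l$ is the elementary symmetric polynomial of degree $l$, with $E_0=1$. The speed $F$ is a smooth symmetric function on the positive cone $\Gamma_+=(0,\infty)^n$, or on an open symmetric subset of it. The global term $h_k$ keeps the mixed volume $V_{n-k}$ constant.

For $F=H$, the mean curvature, strictly convex hypersurfaces converge to spheres. This is due to Huisken \cite{Huisken} when $k=-1$ and to McCoy \cite{McCoy04} for general $k$, and McCoy \cite{McCoy05,McCoy17} extended it to wide classes of speeds that are homogeneous of degree one. For higher degrees of homogeneity the same conclusion was reached in \cite{CRS,Guo,McCoy17}, provided the initial principal curvatures are sufficiently pinched.

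Pinching has been removed when the speed and the constraint are matched so that an isoperimetric ratio is monotone. Sinestrari \cite{Sinestrari} treated $F=H^\beta$ with $k\in\{-1,0\}$, and Bertini and Sinestrari \cite{BS1} allowed non-homogeneous functions of $H$. The strongest results of this kind known to us are those of Andrews and Wei \cite{AW21} (see also \cite{BS2}). They cover $F=E_l^\beta$ for all $\beta>0$, and certain other functions of $E_l$, when $k=-1$, when $k=l-1$, or when the constraint combines these two. For $k=-1$ they also treat a class of uniformly monotone speeds by reflection. In hyperbolic space, general homogeneous speeds with any quermassintegral fixed are handled in \cite{AW18}, but there horospherical convexity supplies lower bounds for the inradius and the curvatures that have no Euclidean counterpart. Recent work on constrained flows in the sphere \cite{LWZ} again rests on a pinching estimate.

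Without structural assumptions on $F$ the known result is local. Let $\SR$ be the sphere of radius $R$ about the origin and put $\bm\kappa_0=(\frac1R,\ldots,\frac1R)$. Hartley \cite[Theorem 1.1]{Hartley} showed that if $\frac{\partial F}{\partial\kappa_i}(\bm\kappa_0)>0$, then graphs over $\SR$ whose height is small in $C^{2+\alpha}$ converge exponentially to a sphere in $C^{2+\alpha}$. His proof adapts the center manifold analysis of Escher and Simonett \cite{ES}, who had treated the quasilinear case $F=H$, $k=-1$, where smallness in $C^{1+\alpha}$ is enough.

We strengthen Hartley's theorem for every speed it allows, and we make it global for speeds on $\Gamma_+$ with the following properties.
\begin{itemize}
\item[(F1)] $F$ is bounded below and $\frac{\partial F}{\partial\kappa_i}>0$ for every $i$.
\item[(F2)] The function $(r_1,\ldots,r_n)\mapsto F(1/r_1,\ldots,1/r_n)$ is convex.
\item[(F3)] $F(\tau,c,\ldots,c)\to\infty$ as $\tau\to\infty$, for each $c>0$.
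\end{itemize}
Our main result is the following.

\begin{theorem}\label{Main}
Let $-1\le k\le n-1$ and assume one of the following:
\begin{itemize}
\item[(a)] $\frac{\partial F}{\partial\kappa_i}(\bm\kappa_0)>0$, and $\Omega_0$ is a graph over $\SR$ whose height function is sufficiently small in $C^{1,1}(\SR)$;
\item[(b)] $F$ satisfies (F1)--(F3), and $\Omega_0$ is any closed strictly convex hypersurface of class $C^{2+\alpha}$, $0<\alpha<1$.
\end{itemize}
Then the flow (\ref{Flow}) exists for all time, is smooth and strictly convex for $t>0$, and converges smoothly to a sphere. More precisely, let $R_\infty$ be the radius of the sphere with the same value of $V_{n-k}$ as $\Omega_0$ and set
\[
\lambda=\frac{n+2}{R_\infty^2}\,\frac{\partial F}{\partial\kappa_1}\left(\frac1{R_\infty},\ldots,\frac1{R_\infty}\right).
\]
There is a point $p\in\R^{n+1}$ such that the support function $s(\cdot,t)$ of $\Omega_t$ satisfies
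\begin{equation}\label{Rate}
\left\|s(\cdot,t)-R_\infty-\ip{p}{\cdot}\right\|_{C^l(\Sn)}\le C_le^{-\lambda t}\qquad\text{for all }t\ge1,\ l\in\mathbb N.
\end{equation}
For each $F$ and $k$ there are initial hypersurfaces for which $\lambda$ cannot be replaced by a larger number.
\end{theorem}

Case (a) contains Hartley's theorem. It adds smoothness, which is not obtained in \cite{Hartley}, and it reaches the rate $\lambda$ itself. No norm $C^{1+\alpha}$ with $\alpha<1$ can keep the curvatures near $\bm\kappa_0$, the only place where the equation is assumed parabolic, so $C^{1,1}$ is the natural endpoint.

Case (b) is the larger step. It needs no closeness, pinching or homogeneity, and no relation between $F$ and $k$. To our knowledge it is new already for $F=E_l^\beta$ with $l\beta\ne1$ and $k\notin\{-1,l-1\}$, for example for the area preserving Gauss curvature flow with $n\ge2$. It also applies, for every $k$, to speeds such as $|\bm\kappa|^\beta$ and $H+E_n$ (Corollary \ref{Speeds}). Conditions (F2) and (F3) are non-homogeneous forms of inverse concavity and of the vanishing of the dual function on $\partial\Gamma_+$, whose role for contracting flows is explained in \cite{AMZ}. Case (b) does not contain all the earlier results on homogeneous speeds: the quotient $E_2/E_1$, which is covered by \cite{McCoy05}, violates (F3). However, (b) becomes false if (F3) is simply omitted (Theorem \ref{Blowup}).

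Three observations drive the proof of (b). First, the reflection principle of Chow and Gulliver \cite{CG}, used in \cite{McCoy04,AW21} to bound the solution from outside, also bounds its width from below: a body can only flatten inside the initial body, and the constraint forbids this. Second, one inequality that follows from (F2) replaces homogeneity in Tso's speed estimate \cite{Tso}. Third, the same inequality and a positive lower bound on $h_k$ control the principal radii uniformly in time, before anything is known about the limit.

Section \ref{SecPre} rewrites the flow as an equation for the support function and collects the facts we need on regularity and mixed volumes. In Section \ref{SecGraph} we linearise at a sphere and solve the equation for a unit time from $C^{1,1}$ data. Section \ref{SecStab} iterates this to obtain stability with the exact rate. The last section contains the estimates for general convex hypersurfaces, the proof of Theorem \ref{Main} and the examples.

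Throughout, strictly convex means that the hypersurface bounds a convex body and has positive principal curvatures. Solutions of (\ref{Flow}) are understood up to tangential diffeomorphisms.

\section{Notation and Preliminaries}\label{SecPre}
Let $\Sn$ be the unit sphere, with metric $g$, connection $\nabla$, Laplacian $\Delta$ and measure $dz$. For a function $u$ on $\Sn$ we denote its mean by $\bar u$ and write
\[
r[u]=\nabla^2u+ug,\qquad \|u\|=\|u\|_{L^\infty}+\|\nabla u\|_{L^\infty}+\|\nabla^2u\|_{L^\infty},
\]
so an unlabelled norm is always the $C^{1,1}$ norm. The parabolic H\"older spaces are denoted by $C^{\gamma,\gamma/2}$ and $C^{2+\gamma,1+\gamma/2}$.

The support function of a compact convex set $K$ is $s(z)=\max_{x\in K}\ip xz$. It is sublinear on $\R^{n+1}$, and we usually restrict it to $\Sn$. If $\partial K$ is $C^2$ and strictly convex, then the point with normal $z$ is $sz+\nabla s$, and the eigenvalues of $r=r[s]$ are the principal radii $r_i=1/\kappa_i$ (see \cite[Section 2.5]{Schneider}). Put
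\[
G(r)=F(1/r_1,\ldots,1/r_n),\qquad a^{ij}=-\frac{\partial G}{\partial r_{ij}},\qquad m=n-k-1\in\{0,\ldots,n\}.
\]
As a function of the symmetric matrix $r$, $G$ is smooth \cite{Glaeser}, and it is convex if (F2) holds \cite{Davis}. The matrix $a^{ij}$ has eigenvalues $\kappa_i^2\,\partial F/\partial\kappa_i$. The Gauss map turns $E_{k+1}(\bm\kappa)\,d\mu$ into $E_m(r)\,dz$, so for strictly convex hypersurfaces (\ref{Flow}) is equivalent to
\begin{equation}\label{SFlow}
\partial_ts=h-G(r[s]),\qquad h=h[s]=\frac{\int_{\Sn}G(r[s])E_m(r[s])\,dz}{\int_{\Sn}E_m(r[s])\,dz}.
\end{equation}
We write $K_t$ for the body bounded by $\Omega_t$. Translating it adds a linear function $\ip p\cdot$ to $s$ and leaves $r[s]$ unchanged, so translations take solutions to solutions.

\begin{lemma}\label{Smooth}
Let $s\in C^{2+\gamma,1+\gamma/2}(\Sn\times[t_0,t_0+\delta])$ solve (\ref{SFlow}), with principal radii in a compact subset of $\Gamma_+$ on which $a^{ij}$ is positive definite. Then $s$ is smooth for $t>t_0$. On $[t_0+\delta/2,t_0+\delta]$ each derivative of $s$ is bounded in terms of $F$, $\gamma$, $\delta$, the compact set and the $C^{2+\gamma,1+\gamma/2}$ norm of $s$. With the same dependence, for any constant $\varrho$,
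\[
\|s(\cdot,t_0+\delta)-\varrho\|_{C^l}\le C_l\sup_t\|s(\cdot,t)-\varrho\|_{C^1}.
\]
\end{lemma}

\begin{proof}
Let $Z$ be the vector field generating a group of rotations $O_\tau$. The function $s\circ O_\tau$ solves (\ref{SFlow}) with the same $h(t)$. Hence $(s\circ O_\tau-s)/\tau$ solves, for small $\tau$, a homogeneous linear parabolic equation with coefficients bounded in $C^{\gamma,\gamma/2}$. By the interior Schauder estimates $Zs$ is bounded in $C^{2+\gamma,1+\gamma/2}$ away from $t_0$, and
\begin{equation}\label{Zs}
\partial_t(Zs)=a^{ij}r_{ij}[Zs].
\end{equation}
The fields $Z$ span every tangent space, so repeating the argument on (\ref{Zs}) bounds all spatial derivatives. Time derivatives are then obtained by differentiating (\ref{SFlow}). The last claim is the Schauder estimate for (\ref{Zs}), whose coefficients are now known to be smooth.
\end{proof}

We use the following facts about the mixed volumes $V_j(K)$, $0\le j\le n+1$, from \cite[Chapter 5]{Schneider}. By Kubota's formula, $V_j(K)$ is a constant multiple of the mean volume of the projections of $K$ onto $j$-dimensional subspaces. It is translation invariant, monotone under inclusion and continuous in the Hausdorff metric. If the support function is $C^2$, then with $c_m=\left((n+1)\binom nm\right)^{-1}$,
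\begin{equation}\label{Mixed}
V_m(K)=c_m\int_{\Sn}E_m(r)\,dz,\qquad V_{m+1}(K)=c_m\int_{\Sn}sE_m(r)\,dz.
\end{equation}

\begin{lemma}\label{Volume}
The quantity $V_{m+1}=V_{n-k}$ is constant along smooth strictly convex solutions of (\ref{SFlow}). If $K'\subsetneq K$ are compact convex sets and $K$ has interior points, then $V_{m+1}(K')<V_{m+1}(K)$.
\end{lemma}

\begin{proof}
By the symmetry of mixed volumes, $\frac d{dt}V_{m+1}=(m+1)c_m\int(h-G)E_m\,dz=0$. For the second claim, the support function of $K'$ is less than that of $K$ on a non-empty open subset of $\Sn$. The $(m+1)$-dimensional subspaces that meet this subset have positive measure. In each of them the projection of $K'$ is a proper closed subset of the full-dimensional projection of $K$, so it has smaller volume.
\end{proof}

\section{Graphs over Spheres}\label{SecGraph}
In this section and the next we assume only that $\frac{\partial F}{\partial\kappa_i}(\bm\kappa_0)>0$. We begin by passing from the height function, regarded as a function on $\Sn$, to the support function.

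\begin{lemma}\label{Graph}
If $\|\rho_0\|$ is small, then the graph of $\rho_0$ over $\SR$ bounds a convex body whose support function satisfies $\|s_0-R\|\le C\|\rho_0\|$.
\end{lemma}

\begin{proof}
The graph is $X(q)=(R+\rho_0(q))q$, $q\in\Sn$, and its normal $\nu(q)$ is the unit vector along $(R+\rho_0)q-\nabla\rho_0$. Both $\nu-\mathrm{id}$ and $X-R\nu$ have $C^{0,1}$ norm at most $C\|\rho_0\|$. So $\nu$ is bi-Lipschitz and of degree one, hence a homeomorphism of $\Sn$, and $Y=X\circ\nu^{-1}$ satisfies $\|Y-R\,\mathrm{id}\|_{C^{0,1}}\le C\|\rho_0\|$. Set $s_0(z)=\ip{Y(z)}z$. Since $\ip{dY}z=0$ almost everywhere, $\nabla s_0=Y-s_0z$, which gives the estimate. In particular $r[s_0]>0$ almost everywhere, so the degree one homogeneous extension of $s_0$ is convex. Its gradient is $Y$, so it is the support function of a body with boundary $Y(\Sn)=X(\Sn)$.
\end{proof}

Fix a compact interval $I$, with $R$ in its interior, on which $a_\varrho:=\varrho^{-2}\frac{\partial F}{\partial\kappa_1}(\frac1\varrho,\ldots,\frac1\varrho)$ is positive. All constants in this section and the next are uniform in $\varrho\in I$. For a small symmetric tensor $B$ write
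\[
G(\varrho g+B)=G(\varrho g)-a_\varrho\tr B-Q(B),\qquad \omega_B=\frac{E_m(\varrho g+B)}{\int_{\Sn}E_m(\varrho g+B)\,dz},
\]
where $Q$ is smooth and vanishes to second order at $B=0$. With $s=\varrho+u$, equation (\ref{SFlow}) becomes
\begin{equation}\label{UFlow}
\partial_tu=Au+N(r[u]),\qquad Au=a_\varrho\left(\Delta u+nu-n\bar u\right),
\end{equation}
where
\begin{equation}\label{Nonlin}
N(B)=Q(B)-\int_{\Sn}Q(B)\,\omega_B\,dz-a_\varrho\int_{\Sn}(\tr B)(\omega_B-\omega_0)\,dz.
\end{equation}
The operator $A$ is the linearisation found in \cite[Lemma 3.1]{Hartley}.

We solve (\ref{UFlow}) in scale invariant norms, an idea taken from the work of Koch and Lamm \cite{KL} on flows with rough data. Let $[\,\cdot\,]_t$ be the $C^{1/2,1/4}$ seminorm on $\Sn\times[t/2,t]$. Define Banach spaces $\cY$ and $\cX$ of functions (or tensors) on $\Sn\times(0,1]$ by
\[
\|f\|_\cY=\sup|f|+\sup_{0<t\le1}t^{1/4}[f]_t,\qquad \|u\|_\cX=\|u\|_\cY+\|\nabla u\|_\cY+\|\nabla^2u\|_\cY+\|\partial_tu\|_\cY.
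\]
Elements of $\cX$ are Lipschitz, so they extend to $t=0$.

\begin{lemma}\label{Linear}
For $u_0\in C^{1,1}(\Sn)$ and $f\in\cY$ there is a unique $u\in\cX$ with $\partial_tu=Au+f$ and $u(0)=u_0$. It satisfies $\|u\|_\cX\le C(\|u_0\|+\|f\|_\cY)$.
\end{lemma}

\begin{proof}
The mean satisfies $\bar u'=\bar f$, and $v=e^{-na_\varrho t}(u-\bar u)$ satisfies $\partial_tv=a_\varrho\Delta v+e^{-na_\varrho t}(f-\bar f)$. It is therefore enough to treat the heat equation $\partial_tv=a_\varrho\Delta v+f$, $v(0)=v_0$, for which uniqueness follows from the maximum principle.

Suppose $f=0$. Rotation fields $Z,Z'$ commute with $\Delta$, so $v$, $Zv$ and $ZZ'v$ solve the heat equation and are bounded by $C\|v_0\|$. Interior estimates on parabolic cylinders of radius comparable to $\sqrt t$ bound their $\cY$ norms by $C\|v_0\|$, and these norms control $\|v\|_\cX$.

Suppose $v_0=0$. The solution given by Duhamel's formula satisfies $|v|\le t\sup|f|$. On the same cylinders the scaled interior Schauder estimate gives
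\[
\sup_{\Sn\times[t/2,t]}|\nabla^2v|+t^{1/4}[\nabla^2v]_t\le C\Big(t^{-1}\sup_{\Sn\times[t/4,t]}|v|+\|f\|_\cY\Big)\le C\|f\|_\cY,
\]
together with the corresponding bounds for $v$, $\nabla v$ and $\partial_tv$.
\end{proof}

\begin{theorem}\label{Unit}
There are $\epsilon_0,\epsilon_1>0$ with the following properties. If $\|u_0\|\le\epsilon_0$, then (\ref{UFlow}) has a solution $u\in\cX$ with $u(0)=u_0$. It is smooth for $t>0$ and, for $0\le t\le1$, satisfies $|r[u]|\le\epsilon_1/2$, $r[\varrho+u]>0$ and
\begin{equation}\label{UnitEst}
\|u(t)\|\le C\|u_0\|,\qquad\|u(t)-e^{tA}u_0\|\le C\|u_0\|^2,\qquad\|u(1)\|_{C^l}\le C_l\|u_0\|.
\end{equation}
On any time interval there is at most one Lipschitz function with given initial value that has bounded spatial Hessian, satisfies $|r[u]|\le\epsilon_1$ and solves (\ref{UFlow}) almost everywhere.
\end{theorem}

\begin{proof}
We start with uniqueness. If $|B|,|B'|\le\epsilon_1$, then (\ref{Nonlin}) gives $\|N(B)-N(B')\|_{L^2}\le C\epsilon_1\|B-B'\|_{L^2}$. Let $w$ be the difference of two solutions. We multiply its equation by $w-\Delta w$ and use $\|w\|_{H^2}\le C\|w-\Delta w\|_{L^2}$ to get
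\[
\frac12\frac d{dt}\|w\|_{H^1}^2\le-(a_\varrho-C\epsilon_1)\|w-\Delta w\|_{L^2}^2+C\|w\|_{L^2}\|w-\Delta w\|_{L^2}\le C\|w\|_{L^2}^2,
\]
once $\epsilon_1<\min I$ is fixed small enough. Hence $w=0$.

The space $\cY$ is a Banach algebra on which integration over $\Sn$ is bounded and composition with a smooth function is locally Lipschitz. So for $B,B'$ small in $\cY$, (\ref{Nonlin}) gives
\[
\|N(B)-N(B')\|_\cY\le C\left(\|B\|_\cY+\|B'\|_\cY\right)\|B-B'\|_\cY.
\]
Send $u\in\cX$ to the solution from Lemma \ref{Linear} with data $u_0$ and $f=N(r[u])$. If $\epsilon_0$ is small, this map is a contraction of the ball of radius $2C\|u_0\|$ in $\cX$, where $C$ is the constant of that lemma. Its fixed point solves (\ref{UFlow}), obeys the bounds on $r$, and satisfies $\|u-e^{tA}u_0\|_\cX\le C\|u_0\|^2$. Smoothness and the last estimate in (\ref{UnitEst}) follow from Lemma \ref{Smooth}.
\end{proof}

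Any classical solution that is continuous in $C^2(\Sn)$ and starts at $u_0$ coincides with this one. Indeed, while the two agree we have $|r[u]|\le\epsilon_1/2$, so the classical solution stays in the uniqueness class a little longer. This applies in particular to the solutions in \cite{Hartley}.

\section{Stability around Spheres}\label{SecStab}
Let $\Pi_l$ be the $L^2$ projection onto the spherical harmonics of degree $l$, and let $\Pi=\mathrm{Id}-\Pi_0-\Pi_1$.

\begin{lemma}\label{Spectrum}
Let $\lambda=(n+2)a_\varrho$. The semigroup $e^{tA}$ fixes the harmonics of degree $0$ and $1$, multiplies those of degree $2$ by $e^{-\lambda t}$, and satisfies $\|e^{tA}\Pi u\|\le Ce^{-\lambda t}\|\Pi u\|$. If $\varrho+u$ is the support function of a body with the same $V_{m+1}$ as the ball of radius $\varrho$, then
\begin{equation}\label{MeanEst}
\|u-\Pi_1u\|\le2\|\Pi u\|.
\end{equation}
\end{lemma}

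\begin{proof}
The operator $A$ annihilates constants and acts on harmonics of degree $l\ge1$ as multiplication by $-a_\varrho(l-1)(l+n)$. The decay estimate follows from Lemma \ref{Linear} for $t\le1$, and from the expansion in harmonics for $t\ge1$.

The function $\varrho+u-\Pi_1u$ is the support function of a translate of the body. By Lemma \ref{Volume} it can be neither everywhere larger nor everywhere smaller than $\varrho$. So $\Pi_0u+\Pi u$ vanishes somewhere, whence $|\Pi_0u|\le\sup|\Pi u|$.
\end{proof}

\begin{theorem}\label{Local}
If $\|s_0-R\|$ is sufficiently small, then (\ref{SFlow}) has a solution for all time with initial value $s_0$. It is smooth and strictly convex for $t>0$ and satisfies (\ref{Rate}). If $s_0=R+\delta Y$, where $Y\neq0$ is a harmonic of degree $2$ and $\delta\ne0$ is small, then the left side of (\ref{Rate}) is not $o(e^{-\lambda t})$.
\end{theorem}

\begin{proof}
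Monotonicity of $V_{m+1}$ gives $|R_\infty-R|\le\|s_0-R\|$, so we may take $\varrho=R_\infty\in I$. Put $u=s-\varrho$. Suppose that $u$ has been constructed up to an integer time $i$, and let $y_i=\|\Pi u(i)\|$. By Lemma \ref{Volume} and the continuity of $V_{m+1}$, (\ref{MeanEst}) applies to $u(i)$. If $2y_i\le\epsilon_0$, we apply Theorem \ref{Unit} to $u(i)-\Pi_1u(i)$ and add $\Pi_1u(i)$ back. This extends $u$ to $[i,i+1]$, with
\begin{equation}\label{Step}
u(i+1)=e^Au(i)+\xi_i,\qquad\|\xi_i\|\le Cy_i^2,\qquad\sup_{i\le t\le i+1}\|u(t)-\Pi_1u(i)\|\le Cy_i.
\end{equation}
Iterating and using Lemma \ref{Spectrum}, we find constants $C_1\ge1$ and $C_2$ such that
\[
e^{\lambda i}y_i\le C_1y_0+C_2\sum_{j<i}e^{\lambda j}y_j^2.
\]
Take $y_0$ so small that $4C_1y_0\le\epsilon_0$ and $4C_1C_2y_0\le1-e^{-\lambda}$. Induction then gives $y_i\le2C_1y_0e^{-\lambda i}$, and the construction continues for all $i$.

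By (\ref{Step}), $\Pi_1u(i+1)-\Pi_1u(i)=\Pi_1\xi_i$. Hence $\Pi_1u(i)$ converges to a linear function $\ip p\cdot$, and
\[
\|u(t)-\ip p\cdot\|\le Cy_0e^{-\lambda t}\qquad\text{for all }t\ge0.
\]
For small $y_0$ we may thus apply Theorem \ref{Unit} to $u(t)-\ip p\cdot$ at any time $t\ge0$. By uniqueness it reproduces $u-\ip p\cdot$ on $[t,t+1]$. So $u$ is smooth for all positive times, and the last estimate in (\ref{UnitEst}) gives (\ref{Rate}).

Finally, (\ref{Step}) shows that
\[
e^{\lambda i}\Pi_2u(i)=\Pi_2s_0+\sum_{j<i}e^{\lambda(j+1)}\Pi_2\xi_j=\Pi_2s_0+O(y_0^2),
\]
uniformly in $i$. For $s_0=R+\delta Y$ the right side is $\delta Y+O(\delta^2)$, which stays away from zero.
\end{proof}

\section{Convex Hypersurfaces}\label{SecConvex}
We now assume (b). Adding a constant to $F$ does not change the flow, so we normalise $\inf F=0$. Then $G>0$ and $h>0$, and by (F1) the function
\[
\theta(\varrho)=G(\varrho g)=F(1/\varrho,\ldots,1/\varrho),\qquad\varrho>0,
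\]
decreases to $0$ as $\varrho\to\infty$.

Short time existence is obtained as in \cite{Hartley}. Let $0<\gamma'<\gamma<\alpha$ and let $\mathfrak h^\gamma$ be the closure of $C^\infty(\Sn)$ in $C^\gamma(\Sn)$, and likewise for other exponents. We use \cite[Theorem 8.4.1]{Lunardi} in the following form. Let $\Psi$ be a smooth map from an open set $O\subset\mathfrak h^{2+\gamma}$ to $\mathfrak h^\gamma$, whose derivative at each point is the part in $\mathfrak h^\gamma$ of a sectorial operator $\mathfrak h^{2+\gamma'}\to\mathfrak h^{\gamma'}$. Then each point of $O$ has a neighbourhood and a time $\delta>0$ such that, for initial values in this neighbourhood, $s'=\Psi(s)$ has a unique solution in $C([0,\delta],\mathfrak h^{2+\gamma})\cap C^1([0,\delta],\mathfrak h^\gamma)$, depending continuously on the initial value.

For $\Psi(s)=h[s]-G(r[s])$ the derivative is the uniformly elliptic operator $u\mapsto a^{ij}r_{ij}[u]$ plus an operator that is bounded from $C^2$ to the constants. The latter is a lower order perturbation, so the theorem applies. By interpolation the solution lies in $C^{2+\gamma,1+\gamma/2}$, and by Lemma \ref{Smooth} it is smooth for $t>0$. Let $[0,T)$ be the maximal interval on which it exists with $r[s]>0$. Constants below may depend on $n$, $k$, $F$ and $s_0$, but not on $t$.

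For $e\in\Sn$ write $z^e=z-2\ip zee$ for the reflection of $z$, and define
\[
\Lambda(e,t)=\sup_{z\in\Sn,\ \ip ze>0}\frac{s(z,t)-s(z^e,t)}{2\ip ze}.
\]
Sublinearity of $s$ gives $-s(-e,t)\le\Lambda(e,t)\le s(e,t)$. The next lemma is the reflection principle of \cite{CG}.

\begin{lemma}\label{Reflect}
$\Lambda(e,t)$ is non-increasing in $t$. In particular $\Lambda(e,t)\le s_0(e)$.
\end{lemma}

\begin{proof}
For $d\in\R$, the mirror image of $K_t$ in the hyperplane $\{\ip xe=d\}$ has support function $s(z^e,t)+2d\ip ze$, which solves (\ref{SFlow}) with the same $h(t)$. Therefore
\begin{equation}\label{Weq}
w=s(z^e,t)+2d\ip ze-s(z,t)\quad\text{satisfies}\quad\partial_tw=b^{ij}\left(\nabla_i\nabla_jw+wg_{ij}\right),
\end{equation}
where $b^{ij}=\int_0^1a^{ij}(r[s+\tau w])\,d\tau$ is continuous and positive definite. The function $w$ vanishes on the boundary of the hemisphere $\{\ip ze>0\}$, and $w(\cdot,t)\ge0$ on this hemisphere exactly when $\Lambda(e,t)\le d$. By the maximum principle this property persists.
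\end{proof}

\begin{lemma}\label{Radii}
There are $c,D>0$ such that, for all $t\in[0,T)$, $|s|\le D$ and $K_t$ contains a ball of radius $4c$.
\end{lemma}

\begin{proof}
Given distinct $z,z'\in\Sn$, take $e=(z-z')/|z-z'|$. Then $z'=z^e$, and Lemma \ref{Reflect} gives $s(z,t)-s(z',t)\le2\max|s_0|$. Also $\min s(\cdot,t)\le R_\infty$ by Lemma \ref{Volume}. So $K_t$ lies in the ball of radius $D=R_\infty+2\max|s_0|$ about the origin.

For the inner ball we claim that the width of $K_t$ in any direction $z$ satisfies
\begin{equation}\label{Width}
s(z,t)+s(-z,t)\ge2|\ip ze|\left(s(e,t)-s_0(e)\right)\qquad\text{for all }e\in\Sn.
\end{equation}
We may assume $\eta=\ip ze>0$. Since $2\eta e=z-z^e$, sublinearity gives
\[
2\eta\,s(e,t)\le s(z,t)+s(-z^e,t).
\]
The vector $-z^e$ has inner product $\eta$ with $e$, and its reflection is $-z$. Hence Lemma \ref{Reflect} gives
\[
s(-z^e,t)\le s(-z,t)+2\eta\,s_0(e).
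\]
Together these prove (\ref{Width}).

Suppose that the inradius of $K_{t_i}$ tends to zero for some sequence $t_i\in[0,T)$. By the Blaschke selection theorem a subsequence converges to a compact convex set $K_*$ without interior points. This set lies in a hyperplane, so its width in some direction $z$ is zero. By (\ref{Width}) its support function satisfies $s_*(e)\le s_0(e)$ whenever $\ip ze\ne0$, and then for all $e$ by continuity. Thus $K_*\subsetneq K_0$. But $V_{m+1}(K_*)=\lim V_{m+1}(K_{t_i})=V_{m+1}(K_0)$, which contradicts Lemma \ref{Volume}.
\end{proof}

For the curvature estimates we set
\[
\cL=\partial_t-a^{ij}\nabla_i\nabla_j,\qquad\cT=a^{ij}g_{ij}>0,\qquad P=a^{ij}r_{ij}>0,\qquad\sigma=\tfrac1n\tr r.
\]

\begin{lemma}\label{Evolution}
For $t>0$ we have
\begin{equation}\label{Evol}
\cL s=h-G-P+s\cT,\qquad\cL G=(G-h)\cT,\qquad\cL\sigma\le h-G+P-\sigma\cT.
\end{equation}
Moreover,
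\begin{equation}\label{Key}
G+P\le\theta(\varrho)+\varrho\cT\qquad\text{for every }\varrho>0.
\end{equation}
\end{lemma}

\begin{proof}
The first identity follows from $\nabla^2s=r-sg$. Applying $r[\,\cdot\,]$ to (\ref{SFlow}) gives $\partial_tr=-\nabla^2G+(h-G)g$. Contracting with $-a^{ij}$ yields the second identity, and taking the trace yields $\partial_t\sigma=-\frac1n\Delta G+h-G$. Since $G$ is convex, $-\Delta G\le a^{ij}\Delta r_{ij}$. The tensor $\nabla r$ is totally symmetric, so commuting derivatives on $\Sn$ gives
\[
\Delta r_{ij}=n\left(\nabla_i\nabla_j\sigma+r_{ij}-\sigma g_{ij}\right).
\]
This proves the inequality for $\sigma$. Finally, by convexity again,
\[
\theta(\varrho)=G(\varrho g)\ge G(r)-a^{ij}(\varrho g_{ij}-r_{ij})=G-\varrho\cT+P.\qedhere
\]
\end{proof}

\begin{lemma}\label{Speed}
There is a constant $C$ such that $G\le C$, and hence $h\le C$, on $[0,T)$.
\end{lemma}

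\begin{proof}
We use the quotient introduced by Tso \cite{Tso}. Fix $t_0\in[0,T)$ and, for this proof only, move the origin to the centre of a ball of radius $4c$ in $K_{t_0}$. Then $s(\cdot,t_0)\ge4c$, and $s\le2D$ at all times. At a positive spatial minimum of $s$ we have $r\ge sg$, so $\partial_ts\ge-\theta(s)$. Therefore $s\ge3c$ on $[t_0,t_0+\tau]\cap[0,T)$, where $\tau=c/\theta(3c)$.

On this interval let $W=G/(s-2c)$. At a spatial maximum of $W$ we have $\nabla\log G=\nabla\log(s-2c)$, so (\ref{Evol}) and $h>0$ give
\[
\frac{\partial_tW}W\le\frac{\cL G}G-\frac{\cL s}{s-2c}\le\frac{G+P-2c\cT}{s-2c}.
\]
By (\ref{Key}) with $\varrho=c$ we have $c\cT\ge G+P-\theta(c)$. Thus
\[
\frac{\partial_tW}W\le\frac{2\theta(c)-G-P}{s-2c}\le b-W,\qquad b=\frac{2\theta(c)}c.
\]
Comparison with $y'=y(b-y)$ gives both $W\le\max\{b,\max W(\cdot,t_0)\}$ and $W\le b+(t-t_0)^{-1}$. For $t\le\tau$ we use the first bound with $t_0=0$, and for $t>\tau$ the second with $t_0=t-\tau$. As $G\le2DW$, the lemma follows.
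\end{proof}

If all principal radii at a point are at most $L$, then $F(\kappa_{\max},1/L,\ldots,1/L)\le G\le C$ there. So (F3) provides $\ell(L)>0$ such that, at any point and time,
\begin{equation}\label{TwoSided}
\max_ir_i\le L\quad\Longrightarrow\quad\min_ir_i\ge\ell(L).
\end{equation}

\begin{lemma}\label{Global}
There is a constant $h_*>0$ such that $h\ge h_*$ on $[0,T)$.
\end{lemma}

\begin{proof}
We have $\sigma>0$ and $\bar\sigma=\bar s\le D$, so $\sigma\le2D$ on at least half of $\Sn$. On that set all radii are at most $L=2nD$. There $G\ge\theta(L)$, and $E_m(r)\ge\binom nm\ell(L)^m$ by (\ref{TwoSided}). On the other hand, (\ref{Mixed}) and the monotonicity of $V_m$ give $\int E_m(r)\,dz\le\binom nm|\Sn|D^m$. Hence $h\ge\frac12\theta(L)(\ell(L)/D)^m$.
\end{proof}

Bertini and Sinestrari \cite{BS1} combined the support function with the positivity of the global term to bound the speed from below. We apply a related idea directly to the principal radii.

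\begin{lemma}\label{Curvature}
There is a constant $C$ such that $C^{-1}g\le r\le Cg$ on $[0,T)$.
\end{lemma}

\begin{proof}
Choose $\varrho$ so large that $3\theta(\varrho)<h_*$. By (\ref{Evol}), $G>0$ and (\ref{Key}),
\begin{align*}
\cL(\sigma-2s)&\le-h+G+3P-(\sigma+2s)\cT\\
&\le-h_*+3\theta(\varrho)-(\sigma+2s-3\varrho)\cT<-(\sigma+2s-3\varrho)\cT.
\end{align*}
Let $t_1<T$. If the maximum of $\sigma-2s$ over $\Sn\times[0,t_1]$ is attained at a positive time, then $\cL(\sigma-2s)\ge0$ at that point. So $\sigma+2s<3\varrho$ there, and the maximum is at most $3\varrho+4D$. Otherwise the maximum is attained at $t=0$. In both cases $\sigma$ is bounded independently of $t_1$. This is the upper bound, and (\ref{TwoSided}) gives the lower bound.
\end{proof}

\begin{lemma}\label{LongTime}
We have $T=\infty$, and every derivative of $s$ is bounded on $\Sn\times[1,\infty)$.
\end{lemma}

\begin{proof}
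We use the Evans--Krylov theorem in the following form \cite{Wang}. Let $\mathcal F(B,x,t)$ be concave and uniformly elliptic in the symmetric matrix $B$, with $\mathcal F(0,\cdot,\cdot)$ bounded and
\[
|\mathcal F(B,x,t)-\mathcal F(B,x',t')|\le C(1+|B|)\left(|x-x'|+|t-t'|\right).
\]
Then solutions of $\partial_tv=\mathcal F(D^2v,x,t)$ satisfy an interior $C^{2+\gamma,1+\gamma/2}$ estimate, for some $\gamma\in(0,1)$, in terms of these data and $\sup|v|$.

Let $\delta=\min\{1,T/2\}$ and consider any interval $[t_0,t_0+\delta]\subset[0,T)$. On it $\Phi(t)=\int_{t_0}^th$ is uniformly bounded and uniformly Lipschitz, by Lemma \ref{Speed}. Replace $G$ by the supremum of its tangent affine functions at the points of $\{C^{-1}g\le r\le Cg\}$. This does not change $G$ on that set, and it makes $-G$ concave and uniformly elliptic on all symmetric matrices. For $x\in\R^n$ with $|x|<1$ put $y=(x,1)$ and
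\[
v(x,t)=|y|\left(s(y/|y|,t)-\Phi(t)\right).
\]
In a smooth orthonormal frame $r[s-\Phi]=J^TD^2v\,J$, where $J(x)$ is a smooth invertible matrix that depends only on the chart. Hence
\[
\partial_tv=-|y|\,G\left(J^TD^2v\,J+\Phi(t)\,\mathrm{Id}\right),
\]
which has the required form. Finitely many rotated charts cover $\Sn$, so $\nabla^2s$ is bounded in $C^{\gamma,\gamma/2}$ on $[t_0+\delta/2,t_0+\delta]$, uniformly in $t_0$. By (\ref{SFlow}) the same holds for $\partial_ts$. Lemma \ref{Smooth} now bounds every derivative of $s$ on $[\delta,T)$.

If $T$ were finite, then $s(\cdot,t)$ would converge smoothly along a sequence $t\to T$ to a function with $r>0$. The existence time is uniform near that function, so the solution would extend past $T$.
\end{proof}

We can now prove the main theorem.

\begin{proof}[Proof of Theorem \ref{Main}]
Case (a) follows from Lemma \ref{Graph} and Theorem \ref{Local}. The hypersurfaces with support function $R+\delta Y$ in Theorem \ref{Local} are admissible in both cases, and they show that $\lambda$ is optimal.

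In case (b) the flow exists for all time by Lemma \ref{LongTime}. We identify its limit by reflection and the strong maximum principle, following \cite{AW18,AW21}. By Lemmas \ref{Reflect} and \ref{Radii}, $\Lambda(e,t)$ decreases to a finite limit $\Lambda_\infty(e)$. By Lemmas \ref{Curvature} and \ref{LongTime} there are $t_i\to\infty$ such that $s(\cdot,t_i+t)$ converges smoothly on $\Sn\times[0,1]$ to a strictly convex solution $\tilde s$ of (\ref{SFlow}). Since $2\ip ze=|z-z^e|$, the quantity $\Lambda$ is a supremum of difference quotients, so it is continuous under $C^1$ convergence. The corresponding quantity for $\tilde s$ therefore satisfies $\tilde\Lambda(e,t)=\Lambda_\infty(e)$ for all $t\in[0,1]$.

Fix $e$ and form the function $w$ in (\ref{Weq}) from $\tilde s$, with $d=\Lambda_\infty(e)$. It is non-negative on the hemisphere $\{\ip ze>0\}$. Suppose that $w(\cdot,0)$ does not vanish identically there. By the strong maximum principle and the Hopf lemma, $w(\cdot,1)$ is positive in the hemisphere and has positive inward derivative on its boundary. Then $w(z,1)\ge2\epsilon\ip ze$ on the hemisphere for some $\epsilon>0$, so $\tilde\Lambda(e,1)\le\Lambda_\infty(e)-\epsilon$, a contradiction. Since $w(z^e,t)=-w(z,t)$, we conclude that $w(\cdot,0)\equiv0$ on $\Sn$.

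The body with support function $\tilde s(\cdot,0)$ thus has a hyperplane of symmetry normal to every direction. All of these hyperplanes contain its centroid, so it is a ball, and by Lemma \ref{Volume} its radius is $R_\infty$. After a translation, $\|s(\cdot,t_i)-R_\infty\|\to0$. For large $i$ we apply Theorem \ref{Local} with $R=R_\infty$ and initial value $s(\cdot,t_i)$. By the remark after Theorem \ref{Unit} the resulting solution is $s(\cdot,t_i+t)$, and (\ref{Rate}) follows.
\end{proof}

The next result shows that parabolicity and (F2) alone do not allow the closeness assumption to be removed. The method of perturbing a degenerate initial body is familiar from \cite{AMZ}.

\begin{theorem}\label{Blowup}
The speed $F=\sum_ie^{-1/\kappa_i}$ satisfies (F1) and (F2). For every $k$ there is a smooth strictly convex hypersurface whose curvature becomes unbounded in finite time under (\ref{Flow}) with this speed.
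\end{theorem}

\begin{proof}
Here $G(r)=\tr e^{-r}$ is positive and convex, and $(a^{ij})=e^{-r}$ is positive definite for every symmetric matrix $r$. So the short time existence theorem applies to (\ref{SFlow}) on the open set where $\int E_m(r[s])\,dz>0$, whether or not $r[s]$ is positive.

Average the support functions of rotated copies of a cube against a smooth probability density on $SO(n+1)$ supported near the identity. The result $s_0$ is smooth and is the support function of a convex body with interior points. Hence $r[s_0]\ge0$, and $\int E_m(r[s_0])\,dz>0$ by (\ref{Mixed}). Moreover $s_0$ is linear, so that $r[s_0]=0$, on a non-empty open subset $U$ of the normal cone at a vertex. We have $G(r[s_0])\le n$, with equality only where $r[s_0]=0$. The weight $E_m(r[s_0])$ is positive somewhere outside that set, so $h[s_0]<n$.

Let $\chi\ge0$ be smooth, non-zero and supported in $U$. For the solution starting at $s_0$, the integral $\int\chi\tr r\,dz$ vanishes at $t=0$, and
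\[
\frac d{dt}\bigg|_{t=0}\int_{\Sn}\chi\tr r\,dz=\int_{\Sn}(\Delta\chi+n\chi)(h[s_0]-n)\,dz=n(h[s_0]-n)\int_{\Sn}\chi\,dz<0.
\]
So the integral is negative at some small time $t_1>0$. By continuous dependence the same is true for the solution starting at $s_0+\epsilon$, for small $\epsilon>0$. This solution is initially strictly convex, and its least principal radius reaches zero before time $t_1$.
\end{proof}

We finish by listing speeds to which the global result applies.

\begin{corollary}\label{Speeds}
The conclusion of Theorem \ref{Main} holds for every $k$ and every closed strictly convex $C^{2+\alpha}$ hypersurface if $F$ is a finite sum of smooth symmetric functions on $\Gamma_+$ of the following types, with $\beta>0$:
\begin{itemize}
\item[(i)] $q^\beta$, where $q$ is a non-constant polynomial with non-negative coefficients;
\item[(ii)] $f^\beta$, where $f$ is homogeneous of degree one with positive partial derivatives, and $f_*(r)=1/f(1/r_1,\ldots,1/r_n)$ is concave and tends to zero at $\partial\Gamma_+$;
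\item[(iii)] a convex function with positive partial derivatives.
\end{itemize}
\end{corollary}

\begin{proof}
Conditions (F1)--(F3) are preserved by sums, so we check each type. In (i), symmetry forces every variable to occur in $q$, which gives (F1) and (F3). Each monomial in $1/r_1,\ldots,1/r_n$ is logarithmically convex, and this property is preserved by sums and positive powers, which gives (F2). In (ii), $f>0$ by Euler's identity and $G=f_*^{-\beta}$. This is a convex decreasing function of a concave function, and it tends to infinity at $\partial\Gamma_+$. In (iii), $G$ is a convex increasing function of the convex functions $1/r_i$, which gives (F2). The tangent plane at $(1,\ldots,1)$ gives $F\ge F(1,\ldots,1)+c(H-n)$ with $c>0$, and (F1) and (F3) follow.
\end{proof}

\end{document}
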